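\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\id{{\mathrm{id}}}

\begin{document}
\thispagestyle{empty}
\title{Stabilized Legendrian links and the periods of Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single stabilization at the negative end of a connected Lagrangian cobordism between Legendrian links suffices to prescribe its Liouville and Maslov classes, with no change in its ends or its topology.
In particular, every such cobordism can be replaced by an exact one, and every sufficiently stabilized Legendrian knot of rotation number zero has an exact Lagrangian cap with vanishing Maslov class.
The proof uses the stabilization to remove circles of clean self-intersection.
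\end{abstract}

\maketitle

Let $(Y,\ker\alpha)$ be a contact $3$-manifold with a trivialization of its contact planes, such as the standard $\R^3$ or $S^3$, and give $X=\R\times Y$ the Liouville form $\lambda=e^t\alpha$.
A {\em Lagrangian cobordism} from a Legendrian link $\Lambda_-$ to a Legendrian link $\Lambda_+$ is a properly embedded Lagrangian surface $L\subset X$, possibly non-orientable, which outside a compact set consists of two cylindrical ends $(-\infty,-T]\times\Lambda_-$ and $[T,\infty)\times\Lambda_+$.
It is a {\em cap} for $\Lambda_-$ if $\Lambda_+$ is empty.
The form $\lambda|_L$ is closed and compactly supported, so it defines the {\em Liouville class} $a(L)\in H^1_c(L;\R)$.
The cobordism is {\em exact} if $\lambda|_L$ has a primitive that is constant on each of the two ends, as happens when $a(L)=0$.
The tangent planes of $L$ define its {\em Maslov class} $\mu(L)\in H^1(L;\Z)$.

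In ambient dimension six and higher, these classes are governed by the $h$-principle of Eliashberg and Murphy when the negative end is loose \cite{EM}.
Their theorem excludes dimension four, where the counterpart of a loose Legendrian is a {\em stabilized} link: one obtained, up to Legendrian isotopy, by adding a zigzag to the front of another.
We determine which classes occur in this dimension.

\begin{thm*}
Let $L\subset X$ be a connected Lagrangian cobordism whose negative end is stabilized.
For all $a\in H^1_c(L;\R)$ and $m\in H^1_c(L;\Z)$, there is a Lagrangian embedding $L\to X$, equal to the inclusion outside a compact set, with Liouville class $a$ and Maslov class $\mu(L)+2m$.
\end{thm*}

\noindent
Here $m$ also denotes its image in $H^1(L;\Z)$.
No other Maslov classes occur, even for immersions.
Indeed, a Lagrangian immersion trivializes the determinant line of $TL\otimes\C$, and if two immersions agree outside a compact set, then their Maslov classes differ by twice the compactly supported class that compares the trivializations.

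Both conclusions fail without the stabilization.
Identify $\R\times S^3$ with $\C^2-\{0\}$.
A connected orientable cap for the standard unknot $\R^2\cap S^3$ is then a punctured Lagrangian torus in $\C^2$ which agrees with $\R^2$ near the origin.
Such tori exist, but none is exact \cite{Gromov}, and all have minimum Maslov number $2$ \cite{Polterovich,Viterbo}.

Lin proved that for every Legendrian knot $K\subset\R^3$ there is an integer $n(K)\ge0$ such that each knot of rotation number zero obtained from $K$ by more than $n(K)$ stabilizations has an orientable exact cap \cite[Theorem~1]{Lin}.
His theorem makes no assertion about the Maslov class.
We obtain its graded version, with the same $n(K)$.

\begin{cor*}
Let $\Lambda\subset\R^3$ be a stabilized Legendrian knot with an orientable Lagrangian cap of genus $g$, exact or not.
Then $\Lambda$ has an exact Lagrangian cap of genus $g$ with vanishing Maslov class.
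In particular, every knot of rotation number zero obtained from $K$ by more than $n(K)$ stabilizations has an exact cap with vanishing Maslov class.
\end{cor*}

\noindent
To deduce it, take the cap $L$ to be connected.
It is a once-punctured closed orientable surface, so $\mu(L)$ is even and $H^1_c(L;\Z)\to H^1(L;\Z)$ is an isomorphism.
Now take $a=0$ and $m=-\mu(L)/2$.
For example, Lin's cap for the unknot with $(\mathrm{tb},\mathrm{rot})=(-3,0)$ yields an exact cap of genus two with vanishing Maslov class.
Other choices of $m$ yield exact caps for this knot of genus two and of every even minimum Maslov number.

\begin{proof}[Proof of the Theorem]
A class in $H^1_c(L;\Z)$ is represented by a map to the circle which is constant outside a compact set, so it is dual to a finite union of cooriented embedded circles.
Moreover, $H^1_c(L;\R)=H^1_c(L;\Z)\otimes\R$.
We may therefore write
\[
a-a(L)=\sum_i b_i\,[c_i] \quad\text{and}\quad m=\sum_i n_i\,[c_i]
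\]
with $b_i\in\R$, $n_i\in\Z$, and finitely many cooriented embedded circles $c_i\subset L$, which may meet one another.
We treat these circles in turn.
By inserting a coil along $c_i$, we add $b_i[c_i]$ to the Liouville class and $2n_i[c_i]$ to the Maslov class, at the price of finitely many circles of clean self-intersection (Lemma~\ref{lem:coil}).
The Proposition below removes those circles one at a time, creating no new double points and changing neither class.
This restores an embedding, and we proceed to $c_{i+1}$.
\end{proof}

The closest earlier results in dimension four are those of Sauvaget and Lin.
Sauvaget constructed exact Lagrangian immersions of closed surfaces in $\C^2$ with the least possible number of double points \cite{Sauvaget}; see \cite{EEMS} for an account and for the higher-dimensional theory.
Lin developed Sauvaget's method into a calculus of diagrams, and he arranges exactness for those sequences of moves that satisfy an area condition and a splitting condition \cite[Proposition~3]{Lin}.
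Capovilla-Searle and Traynor constructed exact non-orientable cobordisms between stabilized knots \cite{CT}, and Dimitroglou Rizell approximated totally real concordances by Lagrangian ones after stabilizing both ends sufficiently often with both signs \cite{DR}.
By comparison, the Theorem applies to an arbitrary Lagrangian cobordism, needs just one zigzag of either sign, and fixes both ends.
It presupposes a Lagrangian cobordism, however, and we make no claim about the smooth isotopy class of the new embedding.
Our proof rests on the fact that a zigzag lets a front lose height without acquiring negative slope.
This idea is familiar from the theory of loose Legendrians \cite{Murphy}, and zigzags of varying height running along a Lagrangian surface appear in \cite{DR}.

\medskip
\noindent
{\bf Coils.}
We write $\vartheta=p\cdot dq$ for the tautological form on a cotangent bundle and use the symplectic form $-d\vartheta$.
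Call a Lagrangian immersion $f:L\to X$ {\em admissible} if it equals the inclusion outside a compact set and its self-intersections consist of finitely many disjoint {\em clean double circles}.
By this we mean an embedded circle $C\subset X$ whose preimage consists of two disjoint circles $c,c'\subset L$, each mapped diffeomorphically onto $C$, such that the tangent planes of the two sheets meet exactly in $TC$.
An admissible immersion has a Liouville class $a(f)$ and a Maslov class $\mu(f)$, defined as for embeddings.

\begin{lem}
\label{lem:coil}
Let $f$ be an admissible embedding, $c\subset L$ a cooriented embedded circle, $b\in\R$, and $n\in\Z$.
There is an admissible immersion $f'$ with
\[
a(f')=a(f)+b\,[c] \quad\text{and}\quad \mu(f')=\mu(f)+2n\,[c].
\]
\end{lem}

\begin{proof}
Choose an annular neighborhood $S^1\times(-2,2)$ of $c$ with coordinates $(\theta,w)$.
For some $r>0$, Weinstein's theorem extends $f$ to a symplectic embedding of the subset $\{|p_\theta|<r,\ |p_w|<r\}$ of its cotangent bundle which meets $f(L)$ only in the zero section.
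Let $\gamma:(-2,2)\to(-2,2)\times(-r,r)$ be an immersed curve in the $(w,p_w)$-plane, equal to $(w,0)$ for $|w|\ge1$, whose self-intersections are finitely many transverse double points.
Define $f'$ on the annulus by
\[
(\theta,w)\longmapsto \big((\theta,0),\gamma(w)\big)\in T^*S^1\times T^*(-2,2),
\]
and let $f'=f$ elsewhere.
Each double point of $\gamma$ gives a clean double circle, so $f'$ is admissible.
In the chart, $\lambda+\vartheta$ is closed, and $f'$ is homotopic to $f$ with compact support.
Hence the Liouville class changes by $\pm(\int_\gamma p_w\,dw)[c]$.
The tangent plane of $f'$ is spanned by $\partial_\theta$ and $\gamma'(w)$, so the Maslov class changes by $\pm 2[c]$ times the turning number of $\gamma$.
The signs do not depend on $\gamma$.

It remains to see that the turning number and the integral can be prescribed independently.
A detour around a small circle tangent to the $w$-axis changes the first by $\pm1$ and the second by $\mp$ the enclosed area.
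Use such detours to obtain the desired turning number.
A pair of opposite detours preserves it and changes the integral by any chosen amount in a fixed interval about $0$.
Since the detours may overlap, finitely many pairs produce the desired integral.
Finally, smooth the curve, put it in general position, and correct the small error in the integral by a bump on an arc away from the detours.
\end{proof}

\noindent
{\bf Zigzags of increasing height.}
Give $\R^3$ the contact form $dz-y\,dx$.
Take a Legendrian arc $(x(u),y_0(u),z_0(u))$, $u\in\R$, whose front is an embedded curve with two cusps in the shape of the letter Z, with slope $y_0\ge0$ everywhere.
We arrange that the arc equals $(u,0,0)$ for $u\le-\frac12$ and $(u,0,-1)$ for $u\ge\frac12$, and that $|x(u)|<\frac12$ in between.
Thus, all of its descent occurs on the middle stroke, which it traverses from right to left.
Choose a smooth function $k\ge0$ supported in $(-\frac12,\frac12)$ with $\int k=1$, and set
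\[
y(u)=y_0(u)+k(x(u)) \quad\text{and}\quad z(u)=z_0(u)+\int_{-\infty}^{x(u)}k.
\]
Then $\zeta(u)=(x(u),y(u),z(u))$ is an embedded Legendrian arc, equal to $(u,0,0)$ for $|u|\ge\frac12$.
It is a stabilization of the $x$-axis, and it satisfies
\begin{equation}
\label{eq:slope}
y(u)\ge k(x(u)) \quad\text{for all } u.
\end{equation}
Let $M$ be a common bound for $|y(u)|$ and $|z(u)|$.

A {\em profile} is a smooth function $h$ on $(0,\infty)$ with $0<h(s)\le s$ and $0<h'(s)\le3$.
The profiles form a convex set, which contains $\id(s)=s$.
Given a profile, define $Z_h:(0,\infty)\times\R\to T^*\R^2$ in the coordinates $(q_1,q_2,p_1,p_2)$ by
\[
Z_h(s,u)=\big(s,\ x(u),\ h'(s)\,z(u),\ h(s)\,y(u)\big).
\]

\begin{lem}
\label{lem:zigzag}
The map $Z_h$ is a Lagrangian embedding with $Z_h^*\vartheta=d\big(h(s)z(u)\big)$, and it equals the zero section where $|u|\ge\frac12$.
For each $\sigma>0$, it carries the strip $Q=(0,4\sigma]\times[-1,1]$ into the set
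\[
W=\{(q_1,q_2)\in Q,\ |p_1|\le3M,\ |p_2|\le3Mq_1\}.
\]
\end{lem}

\begin{proof}
Since $h$ and $h'$ never vanish, $(q,p)\mapsto\big(q_1,\,q_2,\,p_2/h(q_1),\,p_1/h'(q_1)\big)$ is a diffeomorphism of $\{q_1>0\}$.
It converts $Z_h$ into the embedding $(s,u)\mapsto(s,\zeta(u))$.
Since $z'=yx'$, we have $Z_h^*\vartheta=h'z\,ds+hyx'\,du=d(hz)$.
The other assertions follow from the definitions.
\end{proof}

\noindent
{\bf The negative end.}
The hypothesis of the Theorem enters through the following chart.

\begin{lem}
\label{lem:end}
Suppose that $\Lambda_-$ is stabilized and $f$ is admissible.
For all sufficiently small $\sigma>0$, there is a symplectic embedding $\Phi$ of a neighborhood of $W$ into $X$, proper on $W$, in which $f(L)$ appears as a single embedded sheet, the image of $Z_\id$.
\end{lem}

\begin{proof}
Let $D=[-2,2]\times[-4M,4M]^2\subset\R^3$.
The contact dilations $(x,y,z)\mapsto(\rho x,\rho y,\rho^2z)$ shrink $D$ into any Darboux chart.
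The rotation $(x,y,z)\mapsto(-x,-y,z)$ preserves the contact form and exchanges the two signs of stabilization of the oriented $x$-axis.
Thus a stabilization of either sign can be performed by inserting a small copy of $(D,\zeta)$.
By the Legendrian isotopy extension theorem, there is an embedding $\iota:D\to Y$ such that $\iota^*\alpha=e^\phi(dz-y\,dx)$ for some function $\phi$, and $\iota^{-1}(\Lambda_-)=\zeta([-2,2])$.
Define
\[
\Phi(q,p)=\big(\log q_1-\phi(P),\ \iota(P)\big), \qquad P=(q_2,\ p_2/q_1,\ p_1),
\]
wherever $0<q_1<5\sigma$ and $P$ lies in the interior of $D$.
Then
\[
\Phi^*\lambda=q_1\,dp_1-p_2\,dq_2=d(q_1p_1)-\vartheta,
\]
so $\Phi$ is symplectic.
The preimage of $\R\times\Lambda_-$ is the set where $P$ lies on $\zeta$, which is the image of $Z_\id$.
Since $\phi$ is bounded, $\Phi$ is proper on $W$.
For the same reason, its image for small $\sigma$ lies in a region $\{t\le-T\}$ in which $f$ is just the inclusion of the negative end.
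\end{proof}

\noindent
{\bf Removing a clean double circle.}
We now lead the zigzag out of the negative end, across one sheet of a double circle, and back.
It is much taller at one crossing than at the other, and the difference lets us push that sheet off the other one without changing any period.

We use Po\'zniak's normal form \cite[Proposition~3.4.1]{Pozniak}: if two Lagrangian submanifolds intersect cleanly along a compact submanifold $c$, then near $c$ the first has a Weinstein neighborhood in which the second is the conormal bundle $\nu^*c$.
Recall that $\nu^*c$ consists of the covectors based on $c$ that vanish on $Tc$.

\begin{prop*}
Suppose that $L$ is connected and $\Lambda_-$ is stabilized.
Given an admissible immersion $f$ with $d\ge1$ double circles, there is an admissible immersion with $d-1$ double circles and the same Liouville and Maslov classes.
\end{prop*}

\begin{proof}
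We first set up a chart.
Take $\sigma$ and $\Phi$ from Lemma~\ref{lem:end}, and use $\Phi\circ Z_\id$ to regard $(s,u)$ as coordinates on $L$ near a strip $Q\subset L$.
The surface $L-Q$ is connected and contains the preimage $\Gamma$ of the double circles.
Choose an embedded arc $\beta$ which leaves $Q$ transversely at the point $(3\sigma/2,1)$, has interior disjoint from $Q\cup\Gamma$, and ends transversely on a component $c$ of $\Gamma$.
Let $c'$ be the other component with the same image.

Let $S\subset L$ be the union of an open rectangle slightly larger than $Q$ and a thin open neighborhood of $\beta\cup c$.
We regard $W$ as a subset of $T^*S$.
Extending by the zero section, we regard each $Z_h$ as an exact Lagrangian embedding $S\to T^*S$.
Define $f_0:S\to X$ to be $\Phi(s,u,0,0)$ on the rectangle and $f$ on the rest of $S$.
The two definitions agree where $|u|\ge\frac12$, so $f_0$ is a Lagrangian immersion.

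The map $\Phi$ is a Weinstein chart for $f_0$ near $W$, and Po\'zniak's normal form supplies another near $c$.
The relative form of Weinstein's theorem joins them along $\beta$.
The resulting local symplectomorphism is injective and proper on $W\cup\beta\cup c$, so it restricts to a symplectic embedding $\Psi:U\to X$ of a neighborhood $U\subset T^*S$ of this set.
Moreover,
\[
f^{-1}\big(\Psi(W\cup\beta\cup c)\big)=Q\cup\beta\cup c\cup c'.
\]
Hence, after shrinking $U$, the set $f^{-1}(\Psi(U))$ consists of just two disjoint pieces:
\begin{itemize}
\item an open subset of $S$, on which $f=\Psi\circ Z_\id$, and
\item a neighborhood of $c'$, which $f$ embeds in $\Psi(\nu^*c\cap U)$.
\end{itemize}
We will alter the first piece inside $U$, with compact support, so that it stays embedded and misses $\nu^*c$.

Next, we reroute the strip.
Let $E\subset S\cap U$ be a thin closed disk neighborhood of the arc $(\{3\sigma/2\}\times[-1,1])\cup\beta$, meeting $Q$ only where $\sigma<s<2\sigma$.
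Push the part of the strip inside $E$ sideways along $\beta$ until its tip has passed entirely across $c$.
This finger move is an isotopy $\psi_\tau$ of $S$, supported in $E$, from the identity to a diffeomorphism $\psi=\psi_1$.
We arrange that $\psi(Q)$ meets $c$ in exactly two cross-sections:
\[
\psi(Q)\cap c=I_1\cup I_2, \qquad I_i=\psi(\{s_i\}\times[-1,1]), \qquad \sigma<s_1<s_2<2\sigma.
\]
Let $v\in[-1,1]$ denote the resulting coordinate on each $I_i$, and orient $c$ so that $v$ increases along $I_2$.

Let $\eta$ be a positive $1$-form on $c$ with integral $1$.
Let $\kappa$ be the $1$-form on $c$ equal to $k(v)\,dv$ on $I_2$ and to zero elsewhere.
It too has integral $1$, so there is a smooth function $G$ on $S$, with compact support in $(S\cap U)-Q$, such that
\[
dG|_{Tc}=\eta-\kappa.
\]
Choose $0<\delta<1$ so small that both forms $\eta\pm\delta M\,dv$ are positive on $I_1$.
Choose a smooth positive function $h_*$ on $[\sigma,2\sigma]$ with $h_*'>0$, $h_*(s_1)=\delta$, and $h_*(s_2)=1$.

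With these choices fixed, let $\epsilon>0$ be small.
There is a profile $h$ which equals $\epsilon h_*$ on $[\sigma,2\sigma]$ and equals $\id$ both near $0$ and on $[7\sigma/2,\infty)$.
Indeed, the average slope required on $[2\sigma,7\sigma/2]$ is less than $7/3$, and the interval near $0$ may shrink with $\epsilon$.
Write $\psi_*$ for the cotangent lift of $\psi$ and $A_\epsilon$ for fiberwise addition of $\epsilon\,dG$.
Both are symplectomorphisms of $T^*S$, so Lemma~\ref{lem:zigzag} shows that
\[
j=A_\epsilon\circ\psi_*\circ Z_h : S\to T^*S
\]
is a Lagrangian embedding.
It agrees with $Z_\id$ outside a compact subset of $Q\cup E\cup\operatorname{supp}G$.

For small $\epsilon$, the map $j$ carries $Q\cup E\cup\operatorname{supp}G$ into $U$.
On the part of $Q$ where $s\notin[\sigma,2\sigma]$, it equals $Z_h$ and so takes values in $W$.
The remainder lies in the compact set
\[
([\sigma,2\sigma]\times[-1,1])\cup E\cup\operatorname{supp}G\ \subset\ S\cap U,
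\]
which is independent of $\epsilon$, and $j$ sends this set to covectors of size $O(\epsilon)$ based in the same set.
We may therefore define a Lagrangian immersion $f':L\to X$ by $f'=\Psi\circ j$ on the first piece and $f'=f$ elsewhere.

We now check that $j(S)$ misses $\nu^*c$.
Restrict a covector of $j(S)$ based on $c$ to $Tc$.
Away from $I_1\cup I_2$, the result is $\epsilon\eta$.
Over $I_i$, the covector is $j(s_i,u)$ for some $u$, it is based at $v=x(u)$, and its restriction is $h(s_i)y(u)\,dv+\epsilon(\eta-\kappa)$.
This equals
\[
\epsilon\big(\eta+\delta\,y(u)\,dv\big) \ \text{ over } I_1
\qquad\text{and}\qquad
\epsilon\big(\eta+(y(u)-k(x(u)))\,dv\big) \ \text{ over } I_2.
\]
The former is positive by the choice of $\delta$, and the latter is positive by \eqref{eq:slope}.
Thus the restriction never vanishes, and $f'$ has no double points in $\Psi(U)$.
Nothing has changed outside $\Psi(U)$, so $f'$ is admissible and has $d-1$ double circles.

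Lastly, we compare the classes.
Join $Z_\id$ to $j$ in three stages: interpolate linearly from the profile $\id$ to $h$, then apply $(\psi_\tau)_*$, and then apply $A_{\tau\epsilon}$, for $0\le\tau\le1$.
This homotopy has compact support.
The points that it moves stay in $W$ during the first stage, and in $U$ during the other two by the estimate above.
It therefore defines a compactly supported homotopy from $f$ to $f'$ through Lagrangian immersions, so $\mu(f')=\mu(f)$.
If $\pi:T^*S\to S$ is the projection, then Lemma~\ref{lem:zigzag} gives
\[
j^*\vartheta-Z_\id^*\vartheta=d\Big(\big(h(s)-s\big)z(u)+\epsilon\,G\circ\pi\circ j\Big),
\]
where the first summand is extended by zero and both have compact support.
The form $\Psi^*\lambda+\vartheta$ is closed on $U$, so its pullbacks at the two ends of the homotopy also differ by the differential of a compactly supported function.
Hence $a(f')=a(f)$.
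\end{proof}

\end{document}
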